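\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bS}{\mathbb S}
\newcommand{\bJ}{\mathbb J}
\newcommand{\bI}{\mathbb I}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{An Elementary Proof of Localization for the\\ Chalker--Coddington Model on a Cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asch, Bourget and Joye showed that the Chalker--Coddington model on a cylinder has simple Lyapunov exponents, satisfies a Thouless formula and is spectrally localized. We give short proofs of these three theorems, for all widths and all non-degenerate parameters. Simplicity is derived from Jensen's formula and the trace of a $2\times2$ matrix, without Lie theory or Furstenberg theory. The same estimate and the mean value property give the Thouless formula. Localization then follows by averaging over a single phase.
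\end{abstract}

\section{Introduction}

We define the model first and recall its physical meaning afterwards. Let $M\ge1$ and $r,t>0$ with $r^2+t^2=1$. Write $\bT$ for the unit circle, $l$ for its normalized Lebesgue measure, and $\bZ_{2M}=\bZ/2M\bZ$. A unitary operator $\bS$ on $l^2(\bZ\times\bZ_{2M})$ is defined by
\begin{equation}\label{eq:S}
\begin{aligned}
\begin{pmatrix}(\bS\psi)_{2j+1,2i}\\ (\bS\psi)_{2j,2i+1}\end{pmatrix}
&=R\begin{pmatrix}\psi_{2j,2i}\\ \psi_{2j+1,2i+1}\end{pmatrix},\\
\begin{pmatrix}(\bS\psi)_{2j+2,2i+2}\\ (\bS\psi)_{2j+1,2i+1}\end{pmatrix}
&=R\begin{pmatrix}\psi_{2j+2,2i+1}\\ \psi_{2j+1,2i+2}\end{pmatrix},
\end{aligned}
\qquad R=\begin{pmatrix}t&-r\\ r&t\end{pmatrix}.
\end{equation}
The blocks in the first line are the even nodes, those in the second the odd nodes. The Chalker--Coddington operator $\widehat U$ is obtained on replacing $R$ at every node by
\[
\diag(p_1p_2,\;p_1\overline{p_2})\;R\;\diag(p_3,\;\overline{p_3}),
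\]
where all the phases $p_1,p_2,p_3$ of all the nodes are independent and uniform on $\bT$.

Chalker and Coddington \cite{cc} proposed this operator as a model of the quantum Hall transition. An electron in a strong magnetic field drifts along the level lines of a smooth random potential. The sites stand for pieces of level lines, the nodes for saddle points where the electron tunnels, and the phases for the irregular lengths of the pieces. Numerical work on cylinders of growing width indicates a transition at $r=t$; see \cite{kok}.

The three theorems proved below are Theorems 6.1, 7.1 (with Proposition 7.2) and 8.1 of Asch, Bourget and Joye \cite{abj}. The central one says that the Lyapunov exponents are simple. It is proved there by computing the Lie algebra of the group generated by the transfer matrices, passing to a real symplectic group, and checking the hypotheses of the Guivarc'h--Raugi criterion \cite{gr,bl}. Later work on strips \cite{bm,bo} takes the same route. Quoting the theory of Gol'dsheid and Margulis \cite{gm} would shorten the checking, but the difficulty would remain inside the quoted theorem. Our proof of simplicity uses nothing about random matrix products except the existence of the exponents.

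We bound the logarithmic gap between consecutive singular values directly. A rare stretch of the cylinder produces a large gap, and joining two stretches costs on average at most a constant. This scheme of targets and gluing is due to Atnip, Froyland, Gonz\'alez-Tokman and Quas \cite{afgq}, who trace it to Ledrappier and Young \cite{ly}. It is also close to the pinching and twisting of \cite{av}. In \cite{afgq} all matrix entries receive independent additive noise, whereas here only diagonal phases are random. Our contribution is to show that both steps then take a few lines. Gluing follows from the inequality between the Mahler measure and the coefficients of a polynomial \cite{ma}, used in the spirit of Herman \cite{h}. A target is provided by constant phases. For other recent approaches to gaps see \cite{p}, which uses alignment of words, and \cite{bdq,d}, which use the smoothness of the noise to get quantitative bounds.

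For the Thouless formula we replace the finite volume analysis of \cite{abj} by the mean value argument behind the Herman--Avila--Bochi formula \cite{ab}. Sadel \cite{s} extended that formula to pseudo-unitary cocycles, and the case $|z|=1$ can also be read off from his theorem. For spectral localization we keep the strategy of \cite{bhj,hjs,abj}, but average at every site, so that no cyclic subspace has to be found.

Sections \ref{sec:transfer} and \ref{sec:exponents} set up the transfer matrices and the exponents. Simplicity is proved in section \ref{sec:finite}, the Thouless formula in section \ref{sec:thouless}, and localization in section \ref{sec:loc}. No result of \cite{abj} is assumed.

\section{Reduction of the phases, transfer matrices}\label{sec:transfer}

This section redoes two reductions of \cite{abj} in the form we need.

Each site occurs once on the left and once on the right of \eqref{eq:S}. Hence $\widehat U=D^{\rm out}\bS D^{\rm in}$ with independent diagonal unitaries $D^{\rm out}$ and $D^{\rm in}$. The map $(p_1,p_2)\mapsto(p_1p_2,p_1\overline{p_2})$ is a surjective homomorphism of $\bT^2$, so it preserves Haar measure. The entries of $D^{\rm out}$, and therefore those of $D^{\rm in}D^{\rm out}$, are thus independent and uniform. Conjugation by $D^{\rm in}$ changes neither the spectrum nor the moduli of solutions, so from now on we study
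\[
U=\diag(q)\,\bS,\qquad (q_\mu)_{\mu\in\bZ\times\bZ_{2M}}\ \text{independent and uniform on }\bT .
\]

Index $\bC^{2M}$ by $m\in\bZ_{2M}$. Let $X$ and $Y$ be the block diagonal matrices which act by
\[
\frac1t\begin{pmatrix}1&-r\\-r&1\end{pmatrix}\ \text{on each pair }(2i,2i+1),
\qquad
\frac1r\begin{pmatrix}1&-t\\t&-1\end{pmatrix}\ \text{on each pair }(2i+1,2i+2),
\]
respectively. For $z\neq0$ put
\[
Z=\diag(z^{-1},z,\dots,z^{-1},z),\qquad
D_n=\diag(q_{n,0},\overline{q_{n,1}},\dots,q_{n,2M-2},\overline{q_{n,2M-1}}).
\]
The $D_n$ are independent Haar distributed diagonal unitaries.

\begin{propo}\label{prop:transfer}
For $\psi:\bZ\times\bZ_{2M}\to\bC$ define $\Psi_n\in\bC^{2M}$ by $\Psi_n(m)=z\overline{q_{n,m}}\psi_{n,m}$ for even $m$ and $\Psi_n(m)=\psi_{n,m}$ for odd $m$. Then $U\psi=z\psi$ if and only if, for all $j\in\bZ$,
\[
\Psi_{2j+1}=XZD_{2j}\Psi_{2j},\qquad \Psi_{2j+2}=YZD_{2j+1}\Psi_{2j+1}.
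\]
\end{propo}

\begin{proof}
With $\varphi_\mu=z\overline{q_\mu}\psi_\mu$ the equation reads $\varphi=\bS\psi$. Solving \eqref{eq:S} for the amplitudes in the right hand column of each node turns it into
\begin{align*}
\begin{pmatrix}\varphi_{2j+1,2i}\\ \psi_{2j+1,2i+1}\end{pmatrix}
&=\frac1t\begin{pmatrix}1&-r\\-r&1\end{pmatrix}
\begin{pmatrix}\psi_{2j,2i}\\ \varphi_{2j,2i+1}\end{pmatrix},\\
\begin{pmatrix}\psi_{2j+2,2i+1}\\ \varphi_{2j+2,2i+2}\end{pmatrix}
&=\frac1r\begin{pmatrix}1&-t\\t&-1\end{pmatrix}
\begin{pmatrix}\varphi_{2j+1,2i+1}\\ \psi_{2j+1,2i+2}\end{pmatrix}.
\end{align*}
Now $\Psi_n$ has entries $\varphi_{n,m}$ for even $m$ and $\psi_{n,m}$ for odd $m$, and $ZD_n\Psi_n$ has them the other way round.
\end{proof}

Solutions therefore satisfy $\Psi_{2n}=\Phi_n\Psi_0$, where $A_j=YZD_{2j+1}XZD_{2j}$ and
\[
\Phi_n=A_{n-1}\cdots A_0,\qquad \Phi_{-n}=(A_{-1}\cdots A_{-n})^{-1}\qquad(n\ge1).
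\]
Up to bounded diagonal factors at its two ends, $\Phi_n$ is the cocycle of \cite{abj}.

\section{Characteristic exponents}\label{sec:exponents}

Let $s_1(B)\ge\dots\ge s_{2M}(B)$ be the singular values of an invertible matrix $B$, and
\[
L_k(B)=\log\|\wedge^kB\|=\sum_{i\le k}\log s_i(B),\qquad L_0=0.
\]
We quote two classical facts about sequences $(B_n)$ with $B_n$ and $B_n^{-1}$ uniformly bounded. The second is needed only in section \ref{sec:loc}.

\begin{itemize}
\item[(FK)] If the $B_n$ are i.i.d., then $\frac1n\log s_k(B_n\cdots B_1)$ converges to a constant, almost surely and in mean. This is the Furstenberg--Kesten theorem \cite{fk} for the exterior powers.
\item[(OR)] If $\frac1n\log s_k(B_n\cdots B_1)$ converges for every $k$, then for every $v\ne0$ the sequence $\frac1n\log\|B_n\cdots B_1v\|$ converges to one of these limits. This is Ruelle's deterministic form of Oseledets' theorem \cite[\S1]{ru}.
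\end{itemize}

\begin{defi}
The Lyapunov exponents are $\lambda_k(z)=\lim_{n\to\infty}\frac1{2n}\log s_k(\Phi_n)$ for $1\le k\le 2M$. For $z\in\bT$ the localization length is $\xi_M=1/\lambda_M$.
\end{defi}

We measure growth per column, as in section 7 of \cite{abj}. Definition 5.1 there counts pairs of columns, which doubles the exponents.

For $z\in\bT$ the matrix $ZD_n$ has the law of $D_n$, so $\lambda_k=\lambda_k(z)$ does not depend on $z$. Moreover $X$, $Y$ and all diagonal unitaries preserve the form
\[
Q(v)=\langle v,\bJ v\rangle,\qquad \bJ=\diag(1,-1,\dots,1,-1).
\]
Thus for $z\in\bT$ the matrix $\Phi_n^{-1}=\bJ\Phi_n^*\bJ$ has the same singular values as $\Phi_n$, and
\begin{equation}\label{eq:sym}
\lambda_{2M+1-k}=-\lambda_k .
\end{equation}

It is convenient to have phases at both ends of the product. We set
\[
P_n=D_{2n}\Phi_n=D_{2n}\,YZ\,D_{2n-1}\,XZ\,D_{2n-2}\cdots D_1\,XZ\,D_0 ,
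\]
which has the singular values of $\Phi_n$. A product of independent uniform phases is uniform. Hence \emph{the product of independent copies of $P_n$ and $P_{n'}$ has the law of $P_{n+n'}$}.

\section{Simplicity of the exponents, finite localization length}\label{sec:finite}

\begin{theorem}\label{thm:simple}
For $z\in\bT$ we have $\lambda_1>\lambda_2>\dots>\lambda_M>0$. In particular $\xi_M<\infty$.
\end{theorem}

\begin{proof}
Take $z=1$. By \eqref{eq:sym} it suffices to prove $\lambda_k>\lambda_{k+1}$ for $1\le k\le M$. Fix $k$ and put
\[
\Gamma(B)=\log\frac{s_k(B)}{s_{k+1}(B)}=2L_k(B)-L_{k-1}(B)-L_{k+1}(B)\ge0 .
\]
Lemma \ref{lem:glue} below gives $N\ge1$ and $c>0$ such that, for all invertible $B$ and $C$,
\begin{equation}\label{eq:glue}
\bE\,\Gamma(BP_NC)\ge\Gamma(B)+\Gamma(C)-c .
\end{equation}
By lemma \ref{lem:target}, $P_1$ takes a value $T$ whose eigenvalues have distinct moduli $a_1>\dots>a_{2M}$. The spectral radius formula for the exterior powers of $T$ gives $\Gamma(T^h)/h\to\log(a_k/a_{k+1})>0$. Fix $h$ with $\Gamma(T^h)>2c$. Since $T^h$ is a value of $P_h$ and $\Gamma(P_h)$ is continuous in the phases,
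\[
\delta:=\bE\,\bigl(\Gamma(P_h)-2c\bigr)_+>0 .
\]

Let $H_1,H_2,\dots$ be copies of $P_h$ and $G_1,G_2,\dots$ copies of $P_N$, all independent. The product
\[
F_n=H_nG_{n-1}H_{n-1}\cdots G_1H_1
\]
has the law of $P_{nh+(n-1)N}$. Condition on $H_1,\dots,H_n$, and call $H_i$ good if $\Gamma(H_i)>2c$. Cut the product at each $G_j$ that is next to a good factor. There are at most two cuts per good factor, and every good factor becomes a piece by itself.

The $G_j$ at a cut is independent of the products on its two sides, so \eqref{eq:glue} can be applied once at each cut. The conditional expectation of $\Gamma(F_n)$ is therefore at least the sum of the conditional expectations of $\Gamma$ over the pieces, minus $c$ times the number of cuts. As $\Gamma\ge0$ we may drop all pieces except the good factors, and we obtain
\[
\bE\bigl(\Gamma(F_n)\mid H_1,\dots,H_n\bigr)\ge\sum_{i=1}^n\bigl(\Gamma(H_i)-2c\bigr)_+ .
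\]
Thus $\bE\,\Gamma(F_n)\ge n\delta$, and $n\to\infty$ gives
\[
\lambda_k-\lambda_{k+1}\ge\frac{\delta}{2(h+N)}>0 .\qedhere
\]
\end{proof}

It remains to prove the two lemmata. For $k$-element sets $I,J\subset\bZ_{2M}$, let $L_{I,J}(B)\in[-\infty,\infty)$ be the logarithm of the modulus of the minor of $B$ with rows $I$ and columns $J$. The minors are the entries of $\wedge^kB$, so
\begin{equation}\label{eq:minors}
L_k(B)-\log\binom{2M}{k}\le\max_{I,J}L_{I,J}(B)\le L_k(B).
\end{equation}
All the random variables $L_{I,J}$ below are bounded above, so Fubini's theorem applies to them.

\begin{lemma}\label{lem:glue}
Let $z\neq0$, $1\le k<2M$ and $N=M(2M-1)$. There are $c_0,c>0$ such that, for all invertible $B,C$ and all $k$-element sets $I,J,J',K$,
\begin{equation}\label{eq:key}
\bE\,L_{I,K}(BP_NC)\ge L_{I,J}(B)+L_{J',K}(C)-c_0 ,
\end{equation}
and such that \eqref{eq:glue} holds.
\end{lemma}

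\begin{proof}
Let $D=\diag(d_m)$ have independent uniform phases. By the Cauchy--Binet formula,
\[
\det(BDC)_{I,K}=\sum_J\det B_{I,J}\,\det C_{J,K}\prod_{m\in J}d_m .
\]
This polynomial has degree at most one in each $d_m$, and Jensen's formula says that
\[
\int_\bT\log|a+bw|\,dl(w)=\max(\log|a|,\log|b|).
\]
Fix $J$ and integrate out the $d_m$ one after the other, keeping the coefficient of $d_m$ if $m\in J$ and the constant term otherwise. The result is
\begin{equation}\label{eq:jensen}
\bE\,L_{I,K}(BDC)\ge L_{I,J}(B)+L_{J,K}(C).
\end{equation}
Apply \eqref{eq:jensen} in turn to the $2N+1$ diagonal factors $D_{2N},\dots,D_0$ of $P_N$. For any $k$-element sets $J'=J_0,J_1,\dots,J_{2N}=J$ we get
\[
\bE\,L_{I,K}(BP_NC)\ge L_{I,J}(B)+L_{J',K}(C)
+\sum_{j=0}^{N-1}\Bigl(L_{J_{2j+1},J_{2j}}(XZ)+L_{J_{2j+2},J_{2j+1}}(YZ)\Bigr).
\]

The $2\times2$ blocks of $XZ$ and $YZ$ are invertible and have no zero entry. A minor of either matrix is therefore nonzero if its row set equals its column set, or is obtained from it by exchanging the two indices of one block. Every pair $(m,m+1)$ is a block of $XZ$ or of $YZ$. So, with both minors nonzero, we can take $J_{2j+2}$ to be $J_{2j}$ or its image under any adjacent transposition. Every permutation of $2M$ letters is a product of at most $N$ adjacent transpositions. Hence $J'$ can be joined to $J$ so that the last sum is finite. There are finitely many pairs $(J,J')$, and \eqref{eq:key} follows.

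Choosing the largest minors of $B$ and $C$ in \eqref{eq:key} and using \eqref{eq:minors}, we find
\[
\bE\,L_k(BP_NC)\ge L_k(B)+L_k(C)-c_0-2\log\binom{2M}{k}.
\]
On the other hand $L_{k\pm1}(BP_NC)\le L_{k\pm1}(B)+L_{k\pm1}(C)+\sup L_{k\pm1}(P_N)$, because the norm is submultiplicative. These three inequalities give \eqref{eq:glue}.
\end{proof}

\begin{lemma}\label{lem:target}
For $z=1$ the phases can be chosen so that the $2M$ eigenvalues of $P_1=D_2YD_1XD_0$ have distinct moduli.
\end{lemma}

\begin{proof}
Pick $u\in\bT$ with $u^{2M}\neq1$, and take
\[
D_0=\bI,\qquad D_1=\diag(1,u,\dots,1,u),\qquad D_2=\diag(-1,\overline u,\dots,-1,\overline u).
\]
For each $\eta$ with $\eta^M=1$, consider the plane of vectors with $v_{2i}=x\eta^i$ and $v_{2i+1}=y\eta^i$. The space $\bC^{2M}$ is the direct sum of these planes, and each of them is invariant. In the coordinates $(x,y)$,
\[
Y=\frac1r\begin{pmatrix}-1&t\overline\eta\\-t\eta&1\end{pmatrix},\qquad
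P_1=\frac1{rt}\begin{pmatrix}1&-tu\overline\eta\\-t\overline u\eta&1\end{pmatrix}
\begin{pmatrix}1&-r\\-r&1\end{pmatrix}.
\]
This restriction of $P_1$ has determinant $1$ and half trace
\[
\frac1{rt}+\operatorname{Re}(u\overline\eta).
\]
Since $u^{2M}\ne1$, the $M$ numbers $\operatorname{Re}(u\overline\eta)$ are distinct and greater than $-1$. Since $rt\le\frac12$, the half traces are then distinct and greater than $1$. So the eigenvalues are $e^{\pm\beta_\eta}$ with distinct $\beta_\eta>0$.
\end{proof}

\section{Thouless formula, mean exponent}\label{sec:thouless}

\begin{theorem}\label{thm:thouless}
For every $z\neq0$,
\[
\frac1M\sum_{k=1}^M\lambda_k(z)=\frac12\log\frac1{rt}+\bigl|\log|z|\bigr|
=\frac12\log\frac1{rt}+2\int_\bT\log|z-x|\,dl(x)-\log|z| .
\]
In particular, for $z\in\bT$ the mean exponent is $\frac12\log\frac1{rt}\ge\frac12\log2$, whatever $M$.
\end{theorem}

\begin{proof}
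The second equality is Jensen's formula. For the first, let $|z|\le1$ and let $I$ be the set of even indices. We compute $\bE\,L_{I,I}(P_n)$ exactly and then compare it with $\bE\,L_M(P_n)$.

For $|w|\le1$ put $W=\diag(1,w,\dots,1,w)$, and let $P_n(w)$ be $P_n$ with every $D_j$ replaced by $WD_j$. None of the factors $X,Y,Z,W,D_j$ decreases $Q$. If $v\neq0$ is supported in $I$, then $Q(P_n(w)v)\ge\|v\|^2>0$, so $P_n(w)v$ does not vanish on $I$. The polynomial $w\mapsto\det P_n(w)_{I,I}$ thus has no zero in the closed unit disc, and the logarithm of its modulus is harmonic there. At $w=0$ the block $P_n(0)_{I,I}$ is the product of the $(I,I)$ blocks of the factors, which are diagonal. Hence
\[
\int_\bT L_{I,I}(P_n(w))\,dl(w)=L_{I,I}(P_n(0))=nM\log\frac1{rt|z|^2}.
\]
For $w\in\bT$ the matrix $P_n(w)$ has the law of $P_n$, so the last number equals $\bE\,L_{I,I}(P_n)$.

Now let $G,G'$ be independent copies of $P_N$, and let $L_{J,J'}(B)$ correspond to the largest $M\times M$ minor of a fixed invertible $B$. Two applications of \eqref{eq:key}, each with one outer factor equal to $\bI$, give
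\[
\bE\,L_{I,I}(GBG')\ge\bE\,L_{J,I}(BG')-c_0\ge L_{J,J'}(B)-2c_0 .
\]
Take for $B$ an independent copy of $P_{n-2N}$. By \eqref{eq:minors},
\[
\bE\,L_M(P_{n-2N})-2c_0-\log\binom{2M}{M}\le nM\log\frac1{rt|z|^2}\le\bE\,L_M(P_n).
\]
Divide by $2nM$ and let $n\to\infty$. For $|z|\ge1$, repeat the argument with the odd indices, with $-Q$, and with $W=\diag(w,1,\dots,w,1)$. This replaces $|z|$ by $1/|z|$.
\end{proof}

\begin{remark}
For $z\in\bT$ we have $2\lambda_1\le\log(\|X\|\|Y\|)=\log\frac{(1+r)(1+t)}{rt}$. Together with theorem \ref{thm:thouless} this recovers the estimate
\[
2\lambda_M\ge\log\frac1{rt}-(M-1)\log\bigl((1+r)(1+t)\bigr)
\]
of \cite[\S7.1]{abj}. Like that paper, we obtain no useful information on the growth of $\xi_M$ at $r=t$.
\end{remark}

\section{Spectral localization}\label{sec:loc}

\begin{theorem}\label{thm:loc}
Almost surely the spectrum of $U$ is $\bT$ and is pure point, and every eigenfunction $\psi$ satisfies
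\begin{equation}\label{eq:decay}
\limsup_{|n|\to\infty}\frac1{|n|}\log\max_m|\psi_{n,m}|\le-\lambda_M<0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $\Pi$ be the spectral resolution of $U$, let $(e_\mu)$ be the canonical basis, and put $\rho_\mu=\langle e_\mu,\Pi(\cdot)e_\mu\rangle$.

\emph{Averaging.} Fix all phases except $q_\mu$. For $n\ge1$, the moment $\langle e_\mu,U^ne_\mu\rangle=q_\mu\langle e_\mu,\bS U^{n-1}e_\mu\rangle$ is a polynomial in $q_\mu$ without constant term, so its mean vanishes. This gives the spectral averaging formula of \cite{c},
\begin{equation}\label{eq:average}
\int_\bT\rho_\mu\,dl(q_\mu)=l .
\end{equation}
In particular the density of states is $l$. For an open arc $\Delta$, the event $\Pi(\Delta)\neq0$ has positive probability by \eqref{eq:average}. It is invariant under the ergodic shift by two columns, so it has probability one. Using countably many arcs, we see that the spectrum is $\bT$ almost surely.

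\emph{Regular points.} Call $z\in\bT$ regular for $q$ if $\frac1{2|n|}\log s_k(\Phi_n)\to\lambda_k$ for every $k$, both as $n\to+\infty$ and as $n\to-\infty$. This is a Borel condition on $(q,z)$. Let $\mathcal N(q)$ be the set of irregular points.

A fixed $z$ is almost surely regular by (FK), since $\Phi_{-n}$ has the law of $\Phi_n^{-1}$, whose singular values are those of $\Phi_n$. By Fubini's theorem, $l(\mathcal N(q))=0$ almost surely. Changing one phase multiplies $\Phi_n$, for all large $n$ of a given sign, on the right by a fixed invertible matrix. So $\mathcal N(q)$ does not depend on $q_\mu$, and \eqref{eq:average} gives
\[
\bE\,\rho_\mu(\mathcal N(q))=\bE\,l(\mathcal N(q))=0\qquad\text{for every }\mu .
\]
Hence $\Pi(\mathcal N(q))=0$ almost surely. Fix such a $q$.

Let $z$ be regular and let $\psi\neq0$ be a polynomially bounded solution of $U\psi=z\psi$. By proposition \ref{prop:transfer} and (OR), in each direction $\frac1{2|n|}\log\|\Psi_{2n}\|$ converges to one of the exponents. The limit is not positive, so by theorem \ref{thm:simple} and \eqref{eq:sym} it is at most $-\lambda_M$. Since $\|\Psi_{2n+1}\|\le\|X\|\|\Psi_{2n}\|$, the solution satisfies \eqref{eq:decay}. Every eigenvalue is regular because $\Pi(\mathcal N(q))=0$, so all eigenfunctions satisfy \eqref{eq:decay}.

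\emph{Completeness.} We use the standard construction of generalized eigenfunctions. Fix $\mu$ and identify the cyclic subspace of $e_\mu$ with $L^2(\rho_\mu)$. Let $\overline{f_\nu}$ be the projection of $e_\nu$ onto it. Then
\[
f_\mu=1,\qquad \int|f_\nu|^2d\rho_\mu\le1,\qquad
\langle e_\nu,\Pi(\Delta)e_\mu\rangle=\int_\Delta f_\nu\,d\rho_\mu
\]
for all Borel sets $\Delta$. The rows of $U$ have finitely many nonzero entries, so the last identity gives $\sum_{\nu'}U_{\nu\nu'}f_{\nu'}(z)=zf_\nu(z)$ for $\rho_\mu$-almost every $z$. Also $\sum_{n,m}(1+n^2)^{-1}|f_{n,m}(z)|^2$ is $\rho_\mu$-integrable, hence finite almost everywhere.

Thus $\rho_\mu$-almost every $z$ is regular and admits a nonzero polynomially bounded solution. That solution satisfies \eqref{eq:decay}, so $z$ is an eigenvalue. Every $\rho_\mu$ is therefore carried by the countable set of eigenvalues, and $U$ has pure point spectrum.
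\end{proof}

\begin{thebibliography}{AFGQ}

\bibitem[AB]{ab} Avila, A., Bochi, J.: A formula with some applications to the theory of Lyapunov exponents, {\it Israel J. Math.} {\bf 131}, 125--137 (2002).

\bibitem[ABJ]{abj} Asch, J., Bourget, O., Joye, A.: Localization properties of the Chalker--Coddington model, {\it Ann. Henri Poincar\'e} {\bf 11}, 1341--1373 (2010); arXiv:1001.3625.

\bibitem[AFGQ]{afgq} Atnip, J., Froyland, G., Gonz\'alez-Tokman, C., Quas, A.: Universal gap growth for Lyapunov exponents of perturbed matrix products, arXiv:2312.03181.

\bibitem[AV]{av} Avila, A., Viana, M.: Simplicity of Lyapunov spectra: a sufficient criterion, {\it Port. Math.} {\bf 64}, 311--376 (2007).

\bibitem[BDQ]{bdq} Bednarski, S., DeWitt, J., Quas, A.: Effective gaps between singular values of non-stationary matrix products subject to non-degenerate noise, arXiv:2507.04058.

\bibitem[BHJ]{bhj} Bourget, O., Howland, J.S., Joye, A.: Spectral analysis of unitary band matrices, {\it Commun. Math. Phys.} {\bf 234}, 191--227 (2003).

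\bibitem[BL]{bl} Bougerol, P., Lacroix, J.: {\it Products of Random Matrices with Applications to Schr\"odinger Operators}, Birkh\"auser (1985).

\bibitem[BM]{bm} Boumaza, H., Marin, L.: Absence of absolutely continuous spectrum for random scattering zippers, arXiv:1303.3116.

\bibitem[Bo]{bo} Boumaza, H.: Localization for random quasi-one-dimensional models, arXiv:2305.05224.

\bibitem[C]{c} Combescure, M.: Spectral properties of a periodically kicked quantum Hamiltonian, {\it J. Stat. Phys.} {\bf 59}, 679--690 (1990).

\bibitem[CC]{cc} Chalker, J.T., Coddington, P.D.: Percolation, quantum tunnelling and the integer Hall effect, {\it J. Phys. C} {\bf 21}, 2665--2679 (1988).

\bibitem[D]{d} Drogin, R.: Quantitative Furstenberg theory for large random matrices, arXiv:2608.22543.

\bibitem[FK]{fk} Furstenberg, H., Kesten, H.: Products of random matrices, {\it Ann. Math. Statist.} {\bf 31}, 457--469 (1960).

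\bibitem[GM]{gm} Gol'dsheid, I.Ya., Margulis, G.A.: Lyapunov exponents of a product of random matrices, {\it Uspekhi Mat. Nauk} {\bf 44}, 13--60 (1989).

\bibitem[GR]{gr} Guivarc'h, Y., Raugi, A.: Fronti\`ere de Furstenberg, propri\'et\'es de contraction et th\'eor\`emes de convergence, {\it Z. Wahrsch. Verw. Gebiete} {\bf 69}, 187--242 (1985).

\bibitem[H]{h} Herman, M.: Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2, {\it Comment. Math. Helv.} {\bf 58}, 453--502 (1983).

\bibitem[HJS]{hjs} Hamza, E., Joye, A., Stolz, G.: Localization for random unitary operators, {\it Lett. Math. Phys.} {\bf 75}, 255--272 (2006).

\bibitem[KOK]{kok} Kramer, B., Ohtsuki, T., Kettemann, S.: Random network models and quantum phase transitions in two dimensions, {\it Phys. Rep.} {\bf 417}, 211--342 (2005).

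\bibitem[LY]{ly} Ledrappier, F., Young, L.-S.: Stability of Lyapunov exponents, {\it Ergodic Theory Dynam. Systems} {\bf 11}, 469--484 (1991).

\bibitem[M]{ma} Mahler, K.: On some inequalities for polynomials in several variables, {\it J. London Math. Soc.} {\bf 37}, 341--344 (1962).

\bibitem[P]{p} P\'eneau, A.: Limit theorems for a strongly irreducible product of independent random matrices under optimal moment assumptions, arXiv:2408.11474.

\bibitem[R]{ru} Ruelle, D.: Ergodic theory of differentiable dynamical systems, {\it Publ. Math. IH\'ES} {\bf 50}, 27--58 (1979).

\bibitem[S]{s} Sadel, C.: A Herman--Avila--Bochi formula for higher dimensional pseudo-unitary and hermitian-symplectic cocycles, arXiv:1307.8414.

\end{thebibliography}
\end{document}
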